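\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ff}{\mathfrak{f}}
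\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\str}{\mathsf{r}}
\newcommand{\stp}{\mathsf{p}}
\newcommand{\stb}{\mathsf{b}}
\newcommand{\stc}{\mathsf{c}}
\newcommand{\ins}[1]{\mathtt{#1}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}

\title[Cayley graphs with totally disconnected spectrum]{Finite clusters, resonances and Cayley graphs with totally disconnected spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an infinite Cayley graph whose Laplacian has totally disconnected spectrum. This spectrum is the union of a Cantor set and a countable set. Up to the countable set, this answers the question whether a Cayley graph can have Cantor spectrum. The group is the product of the Higman--Thompson group $V_3$ with a finite group. On $V_3$ itself we obtain the same conclusion for a Markov operator with positive rational weights.
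\end{abstract}

\maketitle

\section*{Introduction}
This article deals with the shape of the spectrum of a random walk on an infinite group. Let $\Gamma$ be a group with a finite symmetric generating set $\Sigma$, and let $p_g=p_{g^{-1}}>0$, $g\in\Sigma$, be weights with sum one. The \emph{Markov operator}
$$M=\sum_{g\in\Sigma}p_g\,g$$
acts on $\ell^2(\Gamma)$ by left multiplication, and $1-M$ is the associated Laplacian. For equal weights, $\spec(M)$ is called the spectrum of the Cayley graph. One would like to know which compact sets arise in this way, and first of all whether the spectrum has to contain an interval when $\Gamma$ is infinite.

For Schreier graphs it need not. Bartholdi and Grigorchuk \cite{BG} found Schreier graphs whose spectrum is a Cantor set, or a Cantor set together with a countable set. Grigorchuk, Lenz and Nagnibeda \cite{GLN} connected such graphs with aperiodic order. With Sell \cite{GLNS} they then proved Cantor spectrum for anisotropic Markov operators on the Schreier graphs of uncountably many spinal groups, and pointed out that the spectra of the corresponding Cayley graphs are unknown. Further Cantor spectra coming from Schreier graphs appear in \cite{GNP,BDGL}.

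These arguments exploit the inhomogeneity of the graph, and a Cayley graph is homogeneous. Whether a Cayley graph can have Cantor spectrum is asked in \cite{GNP} and in \cite[Problem~3]{GSa}. The known disconnected spectra include finite unions of intervals and points, for free products of finite cyclic groups \cite{Kuh} and for groups of intermediate growth \cite{DG,GNP}. Infinitely many gaps were first obtained by Grigorchuk and Simanek \cite{GSi} on the lamplighter group. Their spectrum consists of an interval and a sequence of isolated points. To our knowledge, no Markov operator on an infinite finitely generated group was known to have a spectrum without intervals.

Our main result, Theorem~\ref{t:main}, provides such an operator, with positive rational weights, on the Higman--Thompson group $V_3$. In Theorem~\ref{t:cayley} we remove the weights: \emph{the product of $V_3$ with a suitable finite group has a Cayley graph, without loops or multiple edges, whose spectrum is totally disconnected}. In both cases the spectrum is the union of a Cantor set and a countable set. We do not remove the countable set. Thus the question quoted above is answered up to countably many points, but not in its literal form.

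Let us describe the method. A random walk on $V_3$ which is averaged over a large enough finite subgroup decomposes into walks on finite sets of trees, which we call clusters. This parallels the decomposition of lamplighter walks in \cite{GZ,DS,LNW}. That almost simple groups can behave like lamplighter groups was suggested to us by work of Le Boudec \cite{LB}. To open gaps we use the observation of Schenker and Aizenman \cite{SA} that a finite graph attached at every vertex repels the spectrum from its own eigenvalues. We need a dense set of such eigenvalues, reaching up to the spectral radius, from one finitely supported operator. We achieve this by attaching to every large cluster copies of \emph{smaller clusters of the same operator}. An interval of spectrum would then contain eigenvalues of attached clusters, and these would open gaps in it.

The attaching is done by a machine encoded in the group ring. Such encodings go back to Austin \cite{Aus} and Grabowski \cite{Gra}, and we use the familiar devices of a history \cite{Ben} and a clock \cite{Fey}. The machine has coefficients of both signs, which we dominate by a large multiple of the averaged walk. Non-amenability ensures that the machine remains coupled to every vector of every large cluster.

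Section~\ref{s:background} fixes notation, and Section~\ref{s:clusters} gives the decomposition into clusters. Section~\ref{s:trees} treats the finite trees which serve as links between clusters. The machine is built in Section~\ref{s:programs} and the Markov operator in Section~\ref{s:operator}. In Section~\ref{s:reduction} we reduce its spectral theory to finite matrices, and in Section~\ref{s:gaps} we open the gaps. Section~\ref{s:cayley} contains the passage to unweighted Cayley graphs.

\section{Background on the group $V_3$ and on resolvents}\label{s:background}
In this section we set up a calculus for the group ring of $V_3$ and recall two analytic tools.

\bigskip

Let $V(m,n)$ be the set of homeomorphisms from $m$ ordered copies of $\{0,1,2\}^\NN$ onto $n$ such copies which act by a replacement of prefixes on each cylinder of some finite partition. We call the copies \emph{pieces}. The set $V(m,n)$ is non-empty exactly when $m\equiv n \bmod 2$. Permutations of pieces give $\Sym(n)\subset V(n,n)$. Let $\sigma\in V(1,3)$ remove the first letter and use it to select a piece.

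The group $G=V(1,1)$ is the Higman--Thompson group $V_3$. It is finitely generated, contains a free group of rank two, and has a simple commutator subgroup of index two; see \cite{Hig}. Every element of $G$ has the form $\sigma_{\fu}^{-1}\pi\sigma_{\ft}$. Here $\pi$ is a permutation, $\ft$ and $\fu$ are finite ordered ternary trees, and $\sigma_\ft$ applies $\sigma$ at each inner vertex of $\ft$.

Let $\cA(m,n)$ be the complex span of $V(m,n)$, so that $\cA(1,1)=\CC[G]$. An element is \emph{rational} if its coefficients are rational. Composition, inversion and disjoint union extend to operations $xy$, $x^*$ and $x\otimes y$. Norms and inequalities refer to left multiplication on the spaces $\ell^2(V(k,\cdot))$. They do not depend on $k$ and are preserved by $x\mapsto x\otimes1$, since all representations involved are multiples of regular representations. The coefficient $\tau(x)$ of the identity satisfies $\tau(xy)=\tau(yx)$ and $\tau(x\otimes y)=\tau(x)\tau(y)$. Moreover,
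\begin{equation}\label{e:trace}
\tau\big(\pi(x_1\otimes\dots\otimes x_n)\big)=0\qquad\text{for } 1\ne\pi\in\Sym(n),\ x_i\in\cA(1,1).
\end{equation}
When we apply an operator to some of the pieces, it is tensored with the identity on the others, and the necessary permutations are suppressed. To \emph{merge} $m$ pieces means to apply a fixed element of $V(m,1)$ or $V(m,2)$, according to parity.

If the block $x_{11}$ of a $2\times2$ block operator $x$ is invertible, then $x$ is invertible if and only if the Schur complement $x_{22}-x_{21}x_{11}^{-1}x_{12}$ is. The inverse of the latter is then the corresponding block of $x^{-1}$. We refer to this as \emph{eliminating} the first block.

Finally, let $R$ be a holomorphic $d\times d$ matrix function on $\CC\setminus\RR$ with $R(\bar z)=R(z)^*$, with $\operatorname{Im}R(z)\ge0$ for $\operatorname{Im}z>0$, and with $-iyR(iy)\to1$ as $y\to\infty$. Then $R$ is a \emph{Cauchy transform}, that is, $R(z)=\int(t-z)^{-1}d\mu(t)$ for a positive matrix measure with $\mu(\RR)=1$. In particular $\|R(z)\|\le1/\dist(z,\operatorname{supp}\mu)$, and at a pole $E_0$ we have $R(z)=\rho/(E_0-z)+O(1)$ with $\rho\ge0$. The weak type inequality for Hilbert transforms of measures \cite{Loo}, applied to the entries, gives
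\begin{equation}\label{e:weak}
\operatorname{Leb}\{E\in\RR\setminus\operatorname{supp}\mu:\|R(E)\|>\lambda\}\le c_d/\lambda\qquad(\lambda>0),
\end{equation}
where $c_d$ depends only on $d$.

\section{Conservative operators and finite clusters}\label{s:clusters}
In this section we single out a class of operators which decompose into finite matrices. It contains all sufficiently averaged random walks.

\bigskip

Let $\iota\in\Sym(2)$ be the transposition and put
$$s=\frac16\sum_{\pi\in\Sym(3)}\pi\sigma,\qquad \omega=1-s^*s,\qquad e=\frac{1-\iota}2,\qquad f=\frac{1+\iota}2 .$$
Then $s$ is a partial isometry, $s\omega=0$ and $\tau(\omega)=5/6$. Define $s_n\in\cA(1,2n+1)$ by $s_0=1$ and $s_{n+1}=(s_n\otimes1)s$. As $s=(1\otimes f)s$, we have
\begin{equation}\label{e:spine}
s_n=(1\otimes f^{\otimes n})s_n .
\end{equation}

\begin{definition}[Conservative operators]
An element of $\cA(m,n)$ is \emph{conservative} if it is obtained from $s$ and permutations by linear combinations, products, adjoints and tensor products.
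\end{definition}

Let $\Aut_k\subset G$ be the automorphism group of the ternary tree of height $k$, acting on the first $k$ letters. Let $P_k$ be the average of its elements.

\begin{lemma}[Averaging]\label{l:averaging}
There are conservative $o_k\in\cA(1,3^k)$ with $P_k=o_k^*o_k$ and $o_{k+1}=s^{\otimes3^k}o_k$. For each $g\in G$, the operator $P_kgP_k$ is conservative for all large $k$.
\end{lemma}
\begin{proof}
Define $s_\ft$ like $\sigma_\ft$, with $s$ in place of $\sigma$. It equals $\sigma_\ft$ multiplied on the right by the averages over the groups which permute the three branches at the inner vertices of $\ft$. For the full tree of height $k$ the product of these averages is $P_k$, and we take $o_k=s_\ft$. For any tree of height at most $k$ we get $s_\ft P_k=\sigma_\ft P_k$. Hence $P_k\sigma_\fu^{-1}\pi\sigma_\ft P_k=P_ks_\fu^*\pi s_\ft P_k$ for large $k$.
\end{proof}

From now on a \emph{forest} has $n$ ordered roots and $m$ leaves labelled $1,\dots,m$, and each inner vertex has three \emph{unordered} children. Let $\fT_m$ be the set of trees, that is, of forests with $n=1$. It is empty for even $m$. A forest $\ff$ defines a conservative $[\ff]\in\cA(m,n)$: apply $\omega$ to each of $m$ pieces, regard them as the leaves, and apply $s^*$ at every inner vertex. We extend $[\,\cdot\,]$ linearly.

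Conservative operators act on forests without changing the set of leaves. Indeed, $s^*$ joins three roots. The operator $s$ annihilates a root which is a leaf, and replaces any other root by its children, averaged over their six orders. For two forests with $n$ roots it follows that $[\ff]^*[\fg]=0$ if the numbers of leaves differ, and otherwise
\begin{equation}\label{e:gram}
[\ff]^*[\fg]=6^{-(m-n)/2}\sum_\pi\pi\,\omega^{\otimes m},
\end{equation}
where $\pi$ runs through the relabellings which carry $\fg$ to $\ff$.

Let $\Theta=\{*,0,1,2,\dots\}$. Suppose that $\omega_\vartheta\in\cA(1,1)$, $\vartheta\in\Theta$, are non-zero, mutually orthogonal projections with strong sum $\omega$. They will be chosen in Section~\ref{s:programs}, and we call $\vartheta$ a \emph{type}. For $\theta\in\Theta^m$ put $\omega_\theta=\omega_{\theta_1}\otimes\dots\otimes\omega_{\theta_m}$. Let $\cD$ be the von Neumann algebra generated by the conservative elements of $\CC[G]$ and all $x^*(\omega_\vartheta\otimes1)y$ with conservative $x,y\in\cA(1,n)$.

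\begin{prop}[Finite clusters]\label{p:clusters}
Let $Q_m$ be the projection onto the span of the ranges of the $[\ft]$, $\ft\in\fT_m$.
\begin{itemize}
\item[(a)] The $Q_m$ are conservative, mutually orthogonal, and have sum $1$.
\item[(b)] For $x\in\cD$ and $\theta\in\Theta^m$ there is a matrix $x(\theta)$ on $\ell^2(\fT_m)$ with $x[b]\omega_\theta=[x(\theta)b]\omega_\theta$ for all $b\in\ell^2(\fT_m)$. The map $x\mapsto(x(\theta))_{m,\theta}$ is a faithful $*$-representation. In particular the $Q_m$ are central in $\cD$. If $x$ is conservative, then $x(\theta)$ depends only on $m$.
\item[(c)] The matrices of $s_n^*s_n$, $s_n^*(\omega_\vartheta\otimes1)s_n$ and $P_k$ are diagonal. The first has as entry at $\ft$ the number of vertices of depth $n$, divided by $3^n$. The second has the number of leaves of depth $n$ and type $\vartheta$, divided by $3^n$. The third is the indicator of the trees without leaves of depth less than $k$.
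\end{itemize}
\end{prop}
\begin{proof}
(a) By \eqref{e:gram} the $Q_m$ are orthogonal and $Q_m=\frac{6^{(m-1)/2}}{m!}\sum_\ft[\ft][\ft]^*$. With \eqref{e:trace} this gives $\tau(Q_m)=|\fT_m|(5/6)^m/m!$. A tree is either a leaf or an unordered triple of trees. Thus $q=\sum_m\tau(Q_m)\in[0,1]$ satisfies $q=5/6+q^3/6$, which forces $q=1$.

(b) The space $\ell^2(V(m,1))$ is a copy of the regular representation of $G$. By \eqref{e:trace} and \eqref{e:gram}, its elements $[\ft]\omega_\theta$ are orthogonal and have the same non-zero length. The operator $\omega_\vartheta\otimes1$ retains a forest if its first root is a leaf of type $\vartheta$, and annihilates it otherwise. So these elements span a $\cD$-invariant subspace, and $x(\theta)$ is the restriction of $x$ to it. If all $x(\theta)$ vanish, then $xQ_m=0$ for all $m$, and so $x=0$.

(c) If $x$ acts diagonally on trees, so does $s^*(x\otimes1)s$. Its entry at a tree is the mean of the entries of $x$ at the three branches, and it is zero at a single leaf. Induction gives the first two claims. The third follows likewise from $P_{k+1}=s^*P_k^{\otimes3}s$.
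\end{proof}

We will also use the following consequence of (b). The restriction of $x\in\cD$ to the span of the ranges of the operators $[\ft]\omega_\theta$ is determined by $x(\theta)$, and therefore has norm at most $\|x(\theta)\|$.

\section{Spectra of binomial trees}\label{s:trees}
Clusters will be linked by long paths. Bare paths would contribute an interval to the spectrum. In this section we decorate them so that they do not.

\bigskip

Define finite trees $C_n$, $n\ge1$, recursively. The tree $C_n$ has a \emph{spine}, which is a path with vertices $0,\dots,n-1$, and its root is $0$. Each spine vertex $j\ge1$ is joined by an edge to the root of a copy of $C_j$. Every vertex lies on exactly one spine, and its position there is its \emph{level}. Let $C_{n,n'}$ arise from $C_n$ and $C_{n'}$ by joining the last vertices of their spines. All degrees are at most three. Let $\cE$ be the closure of the set of adjacency eigenvalues of all $C_n$ and $C_{n,n'}$, and put $\Omega=\CC\setminus\cE$. Note that $0\in\cE\subset[-3,3]$.

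The ball of any fixed radius around the last spine vertex of $C_n$ is independent of $n$ for large $n$. Hence the Laurent coefficients at infinity of the resolvent entries near that vertex stabilize. By Vitali's theorem these entries converge, locally uniformly, on any domain containing $\{|z|>3\}$ on which they are locally uniformly bounded. We use this twice.

\begin{prop}\label{p:binomial}
The set $\cE$ is nowhere dense.
\end{prop}
\begin{proof}
Let $I$ be an open interval. Suppose first that some $C_n$ has an eigenvalue $E_0\in I$, and take $n$ minimal for this $E_0$. Eliminating the attached copies of $C_j$, $j<n$, leaves a Jacobi matrix on the spine. So $E_0$ is simple, and its real normalized eigenvector $\varphi$ has $\varphi(0)\neq0$.

Consider any of our trees, and call a vertex deep if its level is at least $n$. Only finitely many of the trees have no deep vertex. Removing the deep vertices leaves copies of trees $C_j$, $j\le n$, each with at most two outgoing edges. For $E\ne E_0$ near $E_0$, their elimination gives the operator
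$$-\frac{\beta^*\beta}{E_0-E}+O(1)$$
on the deep vertices, uniformly in the tree. Here $\beta\psi$ has one entry for each copy of $C_n$, namely the sum of $\varphi(x)\psi(v)$ over its outgoing edges $xv$.

The tree attached at a deep vertex $v$ begins with a copy of $C_n$. The entry of $\beta\psi$ at this copy is $\varphi(0)\psi(v)$ if $v$ has level $n$. Otherwise it is $\varphi(0)\psi(v)+\varphi(n-1)\psi(v')$, where $v'$ has level $n$ and determines $v$. Therefore $\beta$ is bounded below, uniformly in the tree, and a punctured neighbourhood of $E_0$ misses $\cE$.

Suppose now that no $C_n$ has an eigenvalue in $I$. Let $h_n$ be the diagonal resolvent entry of $C_n$ at its last spine vertex. Then $h_n$ converges locally uniformly to a function $h_\infty$ on $(\CC\setminus[-3,3])\cup I$. An eigenvalue $E\in I$ of $C_{n,n'}$ satisfies $h_n(E)h_{n'}(E)=1$. For $n,n'\in\NN\cup\{\infty\}$ the function $h_nh_{n'}-1$ tends to $-1$ at infinity, so it has countably many zeros. The union of all these zero sets in $I$ is countable, and it is closed in $I$ by compactness of $\NN\cup\{\infty\}$. So $\cE\cap I$ is countable.
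\end{proof}

For $k,\ell\ge0$ let $g_k(z)$ be the diagonal resolvent entry of $C_{k+1}$ at its root. For $C_{k+1,\ell+1}$, let $g_{k,\ell}(z)$ be the diagonal entry at the first root and $\gamma_{k,\ell}(z)$ the entry between the two roots.

\begin{lemma}\label{l:green}
These functions are holomorphic on $\Omega$, real on $\Omega\cap\RR$, and bounded by $1/\dist(z,\cE)$. The limit $g_{k,\infty}=\lim_\ell g_{k,\ell}$ exists locally uniformly on $\Omega$. The functions $\gamma_{k,\ell}$ have no zeros in $\Omega$.
\end{lemma}
\begin{proof}
Only the last claim remains to be shown. In a tree, the resolvent entry between two vertices is, up to sign, a quotient of characteristic polynomials. The numerator belongs to the forest left by deleting the path between the two vertices. Here this forest consists of trees $C_j$.
\end{proof}

\section{Stacks and programs}\label{s:programs}
In this section we construct operators which take a large cluster apart and assemble a small one from it. We describe them in the language of machines. Each description stands for a fixed product of elements of the spaces $\cA(m,n)$. To \emph{test} a condition means to multiply by the corresponding projection.

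\bigskip

A \emph{stack} is a pair of pieces in the range of $e$, and a \emph{blank pair} is a pair in the range of $f$. For $i\in\{0,1,2\}$ define an element of $\cA(6,2)$ as follows. Apply $e\otimes f\otimes f$, and move the stack to position $i$ among the three pairs. Then apply $\sigma^{-1}$ to the three first members and to the three second members. The transposition of the resulting pair is the product of the transpositions of the three pairs, so the result is a stack. The three operators have orthogonal ranges, since the $i$-th transposition acts by $-1$ on the $i$-th range and by $+1$ on the others.

Fix an integer $r$, to be chosen in Lemma~\ref{l:completion}, and call $2r$ blank pairs a \emph{cell}. Composing $r$ of the above operators gives rational $t_a\in\cA(2+4r,2)$, indexed by an alphabet of $3^r$ letters, with
\begin{equation}\label{e:push}
et_a=t_a,\qquad t_a^*t_{a'}=\delta_{aa'}\,e\otimes f^{\otimes2r}.
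\end{equation}
We say that $t_a$ \emph{pushes} $a$, using a cell, and that $t_a^*$ \emph{pops} $a$, releasing a cell. The projection $t_at_a^*$ tests whether the top letter is $a$. Three of the letters are called $\bot$, tick and tag. The \emph{level} of a stack is the number of consecutive ticks on its top. The projection onto level at least $k$ has trace $2^{-2rk-1}$, so the projections onto the finite levels add up to $e$.

Let the \emph{defect} of $x\in\cA(m,n)$ be the least number of rational elements $Z_j$ with $1-xx^*=\sum_jZ_jZ_j^*$. It is subadditive under products and does not increase under $x\mapsto x\otimes1$. Rational partial isometries have defect at most one, and elements of finite defect are contractions.

\begin{lemma}[Making a stack]\label{l:eta}
There are $r_0\in\NN$, $\delta>0$ and a rational $\eta\in\cA(2r_0,4)$ of finite defect, all independent of $r$, such that $(e\otimes1)\eta=\eta$, the operator $\eta^*\eta$ is conservative, and $\eta^*\eta\ge\delta f^{\otimes r_0}$.
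\end{lemma}
\begin{proof}
We first find finitely many rational $y_j=(e\otimes1)y_j\in\cA(1,3)$ such that $\sum y_j^*y_j$ is conservative and invertible.

The normal closure of $z=\sigma^{-1}(\iota\otimes1)\sigma$ contains the commutator subgroup of $G$. Hence finitely many conjugates $z_i=h_i^{-1}zh_i$ generate a non-amenable group. By Kesten's theorem \cite{Kes}, $\sum_i(1-z_i)/2\ge\delta_0>0$. Choose $k$ such that all $P_kz_iP_k$ are conservative. The elements $(e\otimes1)\sigma h_iP_k$ then contribute a conservative operator which is at least $\delta_0P_k$.

Let $\varepsilon\in\QQ[\Sym(3)]$ be the central projection of the two-dimensional representation. The sum $\sum_\pi\pi^{-1}(e\otimes1)\pi$ acts by $0$, $6$ and $3$ in the trivial, the sign and the two-dimensional representation. So the twelve elements $v=(e\otimes1)\pi\sigma$ and $v=(e\otimes1)\pi\varepsilon\sigma$ satisfy $\sum v^*v=6\omega$. For $j<k$, apply $o_j$, apply some $v$ to the $i$-th piece, and merge all pieces except the new stack. Write $\omega^{(i)}$ for $\omega$ on the $i$-th piece. These elements contribute the conservative operator
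$$6\sum_{j<k}\sum_io_j^*\omega^{(i)}o_j\ \ge\ 6\sum_{j<k}(P_j-P_{j+1})=6(1-P_k).$$
This completes the family $(y_j)$.

Now apply $y_j$ to the first member of a blank pair. Using further blank pairs, push on the resulting stack a word over $\{0,1,2\}$ of fixed length which encodes $j$. Let $\eta$ be the sum over $j$. The summands have orthogonal ranges, which gives the claims on $\eta^*\eta$. Finally, rescale so that $\eta=\sum_jc_jx_j$ with $c_j>0$, $\sum c_j=1$ and $\pm x_j\in V(2r_0,4)$. Then
$$1-\eta\eta^*=\sum_{i<j}c_ic_j(x_i-x_j)(x_i-x_j)^*,$$
and every positive rational number is a sum of four rational squares.
\end{proof}

A \emph{head} consists of three stacks, the \emph{control}, the \emph{clock} and the \emph{auxiliary stack}. Its \emph{state} is the top letter of the control, and $t_{q'}t_q^*$ changes the state from $q$ to $q'$. For now we need three states $\str$, $\stp$ and $\stb$. Fix $\varrho\in V(7,1)$ such that $\sigma\varrho$ is the identity on the first two pieces, and put
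$$\Lambda_q=\varrho\,(t_qt_q^*\otimes e\otimes e\otimes1)\,\varrho^{-1}\in\QQ[G].$$
A piece in the range of $\Lambda_q$ thus consists of a head in state $q$ and a seventh piece. Since $(e\otimes1)s=0$, we have $\Lambda_q\le\omega$. We now fix the types. For $\ell\ge0$ let $\omega_\ell$ be the part of $\Lambda_\stb$ on which the clock has level $\ell$, and let $\omega_*=\omega-\Lambda_\stb$.

The machine keeps its registers merged in the seventh piece. One register is a piece called the \emph{supply}. To \emph{draw} $n$ blank pairs means to apply $s_n$ to the supply and to keep the first piece as the new supply; see \eqref{e:spine}. All cells for pushes are drawn. To \emph{make} a stack means to apply $\eta$ to drawn pairs and then to push $\bot$. Pairs which are no longer needed are merged into a pair called the \emph{waste}.

The \emph{entrance} $S_0\in\QQ[G]$ regards its input as the supply. It makes a head and a further stack, the \emph{history}, and pushes $\str$ on the control. It then merges the registers and applies $\varrho$.

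Each \emph{instruction} $a$ is a letter, and it defines an operator $Y_a=Y_a\Lambda_\str\in\QQ[G]$. A \emph{program} is a prefix of a word of one of the two forms
\begin{gather*}
\{\ins{wait}_0,\ins{wait}_1\}^*\ \ins{reach},\\
\{\ins{wait}_0,\ins{wait}_1\}^*\ \ins{start}\ \{\ins{new}_q\,\ins{wind}^*\,\ins{mark}^*\,\ins{close},\ \ins{join}\}^*\ \ins{launch}\ \{\ins{copy}_0,\ins{copy}_1\}^*\ \ins{finish},
\end{gather*}
where $q\in\{\str,\stb\}$ and the star denotes repetition. Being a program is a condition on the first letter and on consecutive letters. The operator $Y_a$ unpacks the registers, among which the supply and the history have fixed places. It tests whether the top letter of the history may precede $a$, pushes a tick on the clock, and pushes $a$ on the history. It then performs the following action and repacks.

\begin{itemize}
\item $\ins{wait}_i$ draws $i$ further pairs and puts them in the waste.

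\item $\ins{reach}$ applies $\varrho^{-1}\Lambda_\stb$ to the supply. This yields a second head and a piece called the \emph{payload}. The state of the machine changes to $\stp$, and the result is packed in the format
\begin{equation}\label{e:format}
(\text{head},\ \text{second head},\ \text{payload},\ \text{history},\ \text{waste}).
\end{equation}

\item $\ins{new}_q$ makes another head in state $q$, pushes one tag on its auxiliary stack, and draws one extra pair. The instruction $\ins{wind}$ pushes a tick on the clock of this head, and $\ins{mark}$ pushes another tag.

\item $\ins{close}$ merges the pieces left over from making this head with the first member of the extra pair, and applies $\varrho$ to the head and the merged piece. We call the result an \emph{atom}. The atom and the second member of the extra pair form an \emph{entry}, which is put on a \emph{list}.

\item $\ins{start}$ sets up the list. It is a pair which absorbs an entry by merging and returns it by the inverse map. A further stack holds one tick per entry, so that a removal from the empty list gives zero. The instruction also puts on the list a first atom, the \emph{dummy}, which has state $\stb$ and no tag.

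\item $\ins{join}$ removes three entries, applies $s^*$ to their first members, and puts the result on the list, together with one of the second members.

\item $\ins{launch}$ removes an entry, tests that the list is now empty, and applies $S_0$ to the first member of the entry. We call this piece the \emph{guest}. The instruction $\ins{copy}_i$ applies $Y_{\ins{wait}_i}$ to the guest.

\item $\ins{finish}$ applies $Y_{\ins{reach}}$ to the guest, unpacks it as in \eqref{e:format}, and tests that the auxiliary stack of its second head has top letter $\bot$. That second head, the payload of the guest, and all the machine's own registers except its head are merged into a new payload. The state changes to $\stb$. The machine's head, the guest's head, the new payload, and the guest's history and waste are packed, in this order, as in \eqref{e:format}.
\end{itemize}

For a word $w=a_1\dots a_k$ put $X_w=Y_{a_k}\cdots Y_{a_1}S_0$. This is a contraction, and it vanishes unless $w$ is a program. On its range the clock has level $|w|$ and the machine's history reads $w$ above $\bot$. Hence different programs have orthogonal ranges. All drawing can be done first, so $X_w$ has a right factor $s_n$ with $n\ge|w|$. In particular,
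\begin{equation}\label{e:size}
X_wQ_m=0\qquad\text{if } m\le2|w|.
\end{equation}
A program ending in $\ins{reach}$ is a \emph{probe}. A program $w$ ending in $\ins{finish}$ with $X_w\ne0$ is a \emph{builder}. In the format \eqref{e:format}, let $\chi_\ell$ test whether the second clock has level $\ell$. Let $J$ be the partial isometry which tests that the first head is in state $\stb$ and the second in state $\stp$, and then exchanges the two heads.

We will repeatedly use the following observation. Suppose that $\alpha$ prepares registers from drawn pieces by copies of $\eta$, merges, pushes, and pops of letters pushed before. By \eqref{e:push}, $\alpha^*\alpha$ is then a tensor product of copies of $\eta^*\eta$, $f$ and $1$. So it is conservative, and it is bounded below where the drawn pairs are blank. We call such an $\alpha$ a \emph{preparation}.

\begin{prop}[Probes]\label{p:probes}
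For each probe $u$ there are matrices $\Pi_u^{(i)}\ge0$, $1\le i\le m$, on $\ell^2(\fT_m)$ such that $X_u^*\chi_\ell X_u\in\cD$ and
$$(X_u^*\chi_\ell X_u)(\theta)=\sum_{i:\ \theta_i=\ell}\Pi_u^{(i)} .$$
There is $d(u)\in\NN$ such that $\Pi_u^{(i)}$ dominates a positive multiple of the projection onto the trees whose leaf $i$ has depth $d(u)$. Every integer above some $d_0$ is of the form $d(u)$.
\end{prop}
\begin{proof}
Let $d=d(u)$ be the number of drawn pairs. Up to packing, $X_u=(\varrho^{-1}\Lambda_\stb\otimes W_u)s_d$ with a preparation $W_u$. Thus
$$X_u^*\chi_\ell X_u=s_d^*(\omega_\ell\otimes W_u^*W_u)s_d .$$
Define $\Pi_u^{(i)}$ by retaining, after the application of $s_d$, only the forests whose first root is the leaf $i$. It is the matrix of the displayed operator when $i$ is the only leaf of type $\ell$. The lower bound now follows from \eqref{e:spine} and Proposition~\ref{p:clusters}(b),(c). Finally, $d(u)$ is a constant plus $4r|u|$ plus the number of letters $\ins{wait}_1$ in $u$.
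\end{proof}

A builder $w$ runs a probe $u(w)$ on its guest. Let $m=m(w)\le|w|$ be the number of its atoms. Number them in any way, and let $i$ be the number of the dummy. The instructions $\ins{join}$ determine a tree $\ft\in\fT_m$. For $j\ne i$ let $\theta^w_j$ be the type of atom $j$, and set
$$\theta_i^w=|w|,\qquad b_w=\Pi^{(i)}_{u(w)}\ft,\qquad L_w=X_{u(w)}^*JX_w .$$
Comparing histories shows that $X_u^*JX_w=0$ for all probes $u\neq u(w)$.

\begin{prop}[Builders]\label{p:builders}
Let $w,w'$ be builders and $x\in\cD$.
\begin{itemize}
\item[(a)] We have $L_w=Q_{m(w)}L_w$, and $L_w^*xL_{w'}=0$ if $w\ne w'$.
\item[(b)] The operator $L_w^*xL_w$ is conservative. It is a linear function of $x(\theta^w)$, and its norm is at most $\|x(\theta^w)\|$.
\item[(c)] If the atoms of $w$ carry pairwise different numbers of tags, then
$$L_w^*xL_w=\langle x(\theta^w)b_w,b_w\rangle\,K_w ,$$
where $K_w$ is conservative, does not depend on $x$, and satisfies $K_w\ge\delta_w\sum_{m>N_w}Q_m$ for some $\delta_w>0$ and $N_w\in\NN$.
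\item[(d)] For every program $v$ which is not a probe, $X_v^*X_v$ is conservative.
\end{itemize}
\end{prop}
\begin{proof}
Write $u=u(w)$ and $d=d(u)$. Each atom is produced from its own drawn pieces by a preparation, which depends only on its state and on its numbers of ticks and tags. The guest arises by applying $X_u[\ft]$ to the atoms. Expand $s_d[\ft]$ into forests. The tests in $\ins{finish}$ retain exactly those whose first root is the dummy, and the dummy then disappears into the new payload.

After $J$, the operator $X_u^*$ applies $\varrho$ to the machine's own head and this payload. We call the resulting piece the \emph{seal}. It takes the place of the dummy, and it has type $|w|$. The remaining factors of $X_u^*$ are $W_u^*$ and $s_d^*$. By the definition of $\Pi_u^{(i)}$ we obtain
\begin{equation}\label{e:link}
L_w=[b_w]\,\alpha\,s_n,\qquad\alpha=\alpha_1\otimes\dots\otimes\alpha_m=\omega_{\theta^w}\alpha .
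\end{equation}
Here $n$ is the number of pairs drawn from the machine's supply, $\alpha_i$ is the preparation of the seal, and the other $\alpha_j$ are those of the atoms.

Any two preparations of atoms or seals either coincide or have orthogonal ranges. Indeed, different atoms carry different words on their stacks. A seal has no tag, unlike the atoms in \eqref{e:link}. Seals of different builders contain different histories at a fixed place.

By Proposition~\ref{p:clusters}(b), $L_w^*xL_{w'}=s_n^*\alpha^*[b_w]^*[x(\theta^{w'})b_{w'}]\alpha's_{n'}$. By \eqref{e:gram} this is a linear combination of operators $s_n^*\alpha^*\pi\alpha's_{n'}$. Such a term vanishes unless $\pi$ matches equal preparations. In that case $w=w'$, and $\alpha^*\pi\alpha$ is a permutation of pieces times $\alpha^*\alpha$, hence conservative. This proves (a) and (b), the norm bound being the one stated at the end of Section~\ref{s:clusters}.

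In (c) only $\pi=1$ survives, and $K_w=6^{-(m-1)/2}s_n^*\alpha^*\alpha s_n$. This dominates a positive multiple of $s_n^*s_n$. Every tree with at least $3^n$ leaves has a vertex of depth $n$, so Proposition~\ref{p:clusters}(c) gives the lower bound.

For (d), let $\alpha$ be the tensor product of the preparations of the atoms completed so far, including the dummy. Let $\beta$ be the preparation of the other registers. Then $X_v^*X_v=s_n^*(\alpha^*y\alpha\otimes\beta^*\beta)s_n$, where $y$ is a combination of operators $[\ff]^*c[\fg]$ with conservative $c$. The factor $c$ comes from the preparations performed on the guest, if there is one. By \eqref{e:gram}, $y$ is a combination of the $\pi\omega^{\otimes m}$, and the preceding argument applies.
\end{proof}

\section{The Markov operator}\label{s:operator}
In this section we combine the instructions into one self-adjoint operator $T$ with spectrum in $\cE$. We then define the Markov operator and compute the effect of $T$ on the clusters.

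\bigskip

Let $\nu$ be the number of instructions, which is independent of $r$, and put $Y=\frac1{2\nu}\sum_aY_a$. This need not be a partial isometry, so we complete it with the help of new states $\partial_0,\dots,\partial_{n_0}$. These states and $\str,\stp,\stb$ are the \emph{trunk states}. Let $\cT_k\subset\ell^2(G)$ be the subspace on which the head is in a trunk state and its clock has level $k$. We also reserve two \emph{comb states} $\stc_1,\stc_2$.

\begin{lemma}[Completion]\label{l:completion}
For large $r$ and suitable $n_0$ there is $U\in\QQ[G]$ with the following properties. It vanishes on the orthogonal complement of $\bigoplus_k\cT_k$ and maps $\cT_k$ to $\cT_{k+1}$. Its adjoint is isometric on $\cT_{k+1}$ for all $k\ge0$. Moreover, $U\Lambda_\str=Y$ and $U\Lambda_\stp=U\Lambda_\stb=0$.
\end{lemma}
\begin{proof}
Consider operators which act on $\Lambda_\str$ as follows. Apply a rational element of $\cA(1,4r+1)$ to the seventh piece, push a tick on the clock using the first $4r$ pieces as the cell, and pass to one of the states $\str,\stp,\stb$. Call a sum of such operators a \emph{step}. Let $\Lambda^+$ be the projection onto these three states with positive clock level.

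Each $Y_a$ is a step. Its action on the seventh piece is a product of $O(r)$ rational partial isometries and boundedly many copies of $\eta$, and so has defect $O(r)$. Hence $\Lambda^+-Y_aY_a^*$ is a sum of $O(r)$ terms $ZZ^*$ with steps $Z$. Also $\Lambda^+$ itself is a sum of three such terms. Extend the family $(Y_a)$ by $\nu$ zeros. Then
$$\Lambda^+-YY^*=\frac1{2\nu}\sum_a(\Lambda^+-Y_aY_a^*)+\frac1{4\nu^2}\sum_{a<a'}(Y_a-Y_{a'})(Y_a-Y_{a'})^* .$$
Thus $\Lambda^+-YY^*=\sum_{j=1}^{n_0}Z_jZ_j^*$ with steps $Z_j$ and $n_0=O(r)$. Fix $r$ so large that the $3^r$ letters suffice for $\bot$, tick, tag, the instructions and all states.

Let $Z_j'$ change the state from $\partial_j$ to $\str$ and then apply $Z_j$. For $0\le j\le n_0$, let $\Delta_j$ act in state $\partial_j$ by popping a tick from the clock, pushing the letter $\partial_j$ on the auxiliary stack with the released cell, and passing to $\partial_0$. Put
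$$U=Y+\sum_{j=1}^{n_0}Z_j'+\sum_{j=0}^{n_0}\Delta_j^* .$$
The summands have mutually orthogonal initial spaces. So $UU^*=\Lambda^++\sum_j\Delta_j^*\Delta_j$, which is the projection onto $\bigoplus_{k\ge1}\cT_k$.
\end{proof}

Next we add the decorations of Section~\ref{s:trees}. In the trunk states and in $\stc_2$, call the clock the \emph{near} stack and the auxiliary stack the \emph{far} stack. In $\stc_1$ reverse these names. Let $A$ act in the two comb states by moving a tick, with its cell, from the far stack to the near stack. Let $A'$ act in every state $q$ by popping a tick from the near stack, pushing the letter $q$ on the far stack with the released cell, and passing to the comb state in which near and far are exchanged. Put
$$T=(U+J+A+A')+(U+J+A+A')^*\in\QQ[G].$$
It is supported on the range $\cL$ of $\sum_q\Lambda_q$, the sum running over all states.

\begin{prop}[Structure of $T$]\label{p:structure}
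We have $\spec(T)\subset\cE$. There is a reducing subspace containing all $\cT_k$ on which $T$ is a direct sum of adjacency operators of trees $C_{k+1}$ and $C_{k+1,\ell+1}$. The roots of these trees span $\cT_0$.
\end{prop}
\begin{proof}
Put $\cN_k=\cT_k\cap\ker U$. Then $\cT_k=\cN_k\oplus U^*\cT_{k+1}$. The trace of the projection onto $\cT_k$ tends to zero, so
$$\cT_k=\bigoplus_{j\ge0}U^{*j}\cN_{k+j}.$$
Each $\xi\in\cN_k$ is therefore the end of a path $U^{*k}\xi,\dots,U^*\xi,\xi$. The initial and final spaces of $J$ are orthogonal and lie in $\ker U$. The operator $J$ maps the part with clock levels $(\ell,k)$ unitarily onto the part with clock levels $(k,\ell)$. So it joins some of the paths in pairs at their ends.

Write $(a,b)$ for the levels of the near and the far stack. In the comb states, $A$ maps the part with levels $(a,b)$, $b\ge1$, unitarily onto the part with levels $(a+1,b-1)$, and it vanishes for $b=0$. The operator $A'$ maps the part with $a\ge1$ isometrically into the comb states with levels $(0,a-1)$, and it vanishes for $a=0$. The ranges of $A$ and $A'$ are orthogonal. By induction on $j$, a comb vector with levels $(0,j-1)$ generates under $A$ and $A'$ a copy of $C_j$. In particular, each vector of $\cT_j$, $j\ge1$, carries a copy of $C_j$. This gives the reducing subspace.

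Its complement in $\cL$ consists of comb vectors. The part of the complement with $a+b\le n$ is invariant under $A$, $A^*$ and $A'$. It is generated under $A$ and $A'$ by its vectors with $a=0$ which are orthogonal to its image under $A'$. So the compression of $T$ to this part is a direct sum of copies of trees $C_j$. These compressions converge strongly as $n\to\infty$, which proves $\spec(T)\subset\cE$.
\end{proof}

Let $\Sigma_0\subset G$ be a finite symmetric generating set which contains $1$ and the supports of $S_0$ and $T$. By Lemma~\ref{l:averaging} we can choose $k_0>d_0$ such that $P=P_{k_0}$ makes $PgP$ conservative for all $g\in\Sigma_0$. Put $S=S_0P$ and
\begin{equation}\label{e:M}
M=\lambda\sum_{g\in\Sigma_0}PgP+S+S^*+T .
\end{equation}
The first term has positive coefficients on $\Sigma=\Aut_{k_0}\Sigma_0\Aut_{k_0}$, and the others are supported in $\Sigma$. We fix $\lambda\in\NN$ so large that all coefficients of $M$ on $\Sigma$ are positive. Then $M$ is a multiple of a Markov operator with rational weights.

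Let $\cU$ be the range of $P$. It is orthogonal to $\cL$, since $P\omega=0$. The operator $S$ maps $\cU$ to $\cT_0$, and $M$ vanishes on the orthogonal complement of $\cU\oplus\cL$. For programs $w$ put $S_w=(2\nu)^{-|w|}X_wP$, so that $U^kS=\sum_{|w|=k}S_w$. For builders $w$ and probes $u$ put
$$B_w=S_{u(w)}^*JS_w,\qquad\gamma_w=\gamma_{|u(w)|,|w|},\qquad\phi_u(z,\ell)=g_{|u|,\ell}(z)-g_{|u|-1}(z),\qquad\phi_u(z,*)=0 .$$
Thus $B_w=c_wPL_wP$ with $0<c_w\le(2\nu)^{-|w|}$, and $\sum_wc_w<\infty$.

\begin{prop}[Elimination of the machine]\label{p:elimination}
For $z\in\Omega$, eliminating $\cL$ from $M-z$ on $\cU\oplus\cL$ gives
$$F(z)=D(z)-\sum_{w\ \mathrm{builder}}\gamma_w(z)(B_w+B_w^*),$$
where $D(z)\in P\cD P$ is given by
$$D(z)=\lambda\sum_{g\in\Sigma_0}PgP-z-\sum_{v\ \mathrm{not\ a\ probe}}\phi_v(z)S_v^*S_v-\sum_{u\ \mathrm{probe}}\ \sum_{\ell\ge0}\phi_u(z,\ell)S_u^*\chi_\ell S_u .$$
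All functions $\phi$ are holomorphic on $\Omega$ and bounded by $2/\dist(z,\cE)$.
\end{prop}
\begin{proof}
We compute $S^*(T-z)^{-1}S$ from Proposition~\ref{p:structure}. For $\xi\in\cU$, the component of $S\xi$ on the paths of length $k$ corresponds to the projection of $U^kS\xi$ onto $\cN_k$. The part of $U^kS\xi$ in the states $\stp$ and $\stb$ lies in the final and initial spaces of $J$. The part in state $\str$ contributes to the paths which are not joined, namely the term
$$g_k(z)\Big(\sum_{|v|=k,\ v\text{ ends in state }\str}S_v^*S_v-\sum_{|v|=k+1}S_v^*S_v\Big).$$
The joined paths give the diagonal terms $g_{|u|,\ell}S_u^*\chi_\ell S_u$ for probes and $g_{|w|,|u(w)|}S_w^*S_w$ for builders, and the off-diagonal terms $\gamma_w(B_w+B_w^*)$. Collecting terms gives the formula. Propositions~\ref{p:probes} and \ref{p:builders}(d) show that $D(z)\in\cD$.
\end{proof}

\section{Reduction to finite matrices}\label{s:reduction}
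In this section we eliminate the clusters in the order of their size. The point is that no new coupling between clusters arises in this process.

\bigskip

Put $\cU_m=Q_m\cU$ and $\cU_{>N}=\bigoplus_{m>N}\cU_m$. Let $M_N$ be the compression of $M$ to $\cL\oplus\bigoplus_{m\le N}\cU_m$. Let $\cV_m\subset\ell^2(\fT_m)$ be the range of the matrix of $P$. Matrices of elements of $P\cD P$ are regarded as acting on $\cV_m$ and vanishing on its complement. By \eqref{e:size}, $B_wQ_m\neq0$ implies $m>2|w|>m(w)$. So $B_w$ lowers the size, and only finitely many $B_w$ act on a given $\cU_m$. Define recursively, as long as the inverses on $\cU_m$ exist,
\begin{equation}\label{e:recursion}
\begin{gathered}
F_m(z)=Q_m\Big(D(z)-\sum_{m(w)<m}H_w(z)\Big),\qquad R_m(z)=F_m(z)^{-1},\\
H_w(z)=\gamma_w(z)^2B_w^*R_{m(w)}(z)B_w .
\end{gathered}
\end{equation}

\begin{lemma}\label{l:schur}
Let $z\in\Omega$, and suppose that $F_m(z)$ is invertible for all $m\le N$. Then $M_N-z$ is invertible, and eliminating it from $M-z$ on $\cU\oplus\cL$ gives the compression to $\cU_{>N}$ of
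\begin{equation}\label{e:effective}
F(z)-\sum_{m(w)\le N}H_w(z).
\end{equation}
For non-real $z$ all $F_m(z)$ are invertible, and $R_m(z)$ is the compression of $(M_m-z)^{-1}$ to $\cU_m$.
\end{lemma}
\begin{proof}
We use induction on $N$. After step $N-1$ the diagonal block at $\cU_N$ is $F_N(z)\in\cD$. Its elimination subtracts $\sum\gamma_w\gamma_{w'}B_w^*R_NB_{w'}$, summed over $m(w)=m(w')=N$. By Proposition~\ref{p:builders}, only the terms with $w=w'$ remain, and they are conservative. So they commute with all $Q_m$ and leave the off-diagonal blocks unchanged. The last claim follows since $F_m(z)$ is a Schur complement of $M_m-z$.
\end{proof}

In particular, the matrices $R_m(z,\theta)$ of $R_m(z)$ are Cauchy transforms. Let $\widetilde\Pi_u^{(i)}$ be the compression of $(2\nu)^{-2|u|}\Pi_u^{(i)}$ to $\cV_m$. In \eqref{e:recursion} only the probes depend on the types. Hence
\begin{equation}\label{e:types}
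F_m(z,\theta)=F_m^0(z)-\sum_{i=1}^m\sum_u\phi_u(z,\theta_i)\,\widetilde\Pi_u^{(i)},
\end{equation}
where $F_m^0$ is independent of $\theta$ and the sum is finite. By Lemma~\ref{l:green} this extends continuously to $\theta\in\overline\Theta{}^m$, where $\overline\Theta=\Theta\cup\{\infty\}$ is the one-point compactification. Since $F_m(z,\theta)=-z+O(1)$ at infinity, induction shows that $F_m(\cdot,\theta)$ and its inverse are meromorphic on $\Omega$. The matrices $\widetilde\Pi^{(i)}=\sum_u\widetilde\Pi_u^{(i)}$ satisfy
\begin{equation}\label{e:visible}
\sum_{i=1}^m\widetilde\Pi^{(i)}\le1,\qquad\text{and each }\widetilde\Pi^{(i)}\text{ is positive definite on }\cV_m .
\end{equation}
Indeed, their sum is the matrix of $\sum_uS_u^*\chi_0S_u$ at $\theta=(0,\dots,0)$. The second claim follows from Proposition~\ref{p:probes}, since all leaves of the trees spanning $\cV_m$ have depth greater than $d_0$.

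Put $\cZ_0=\emptyset$. Let $\cZ_m$ consist of $\cZ_{m-1}$ and of all other $E\in\Omega\cap\RR$ for which $F_m(E,\theta)$ is singular for some $\theta\in\overline\Theta{}^m$.

\begin{prop}\label{p:countable}
Each $\cZ_m$ is countable and closed in $\Omega$. For $E\in(\Omega\cap\RR)\setminus\cZ_N$, the operators $F_m(E)$, $m\le N$, are invertible. The spectrum of $M$ is contained in the closure of $\cE\cup\bigcup_m\cZ_m$.
\end{prop}
\begin{proof}
Inductively, the poles of $F_m(\cdot,\theta)$ lie in $\cZ_{m-1}$, and $F_m$ is jointly continuous on $(\Omega\setminus\cZ_{m-1})\times\overline\Theta{}^m$. Each $\det F_m(\cdot,\theta)$ is a non-zero meromorphic function, and $\overline\Theta{}^m$ is countable and compact. So $\cZ_m$ is countable and closed. Outside $\cZ_m$ the inverse matrices are bounded uniformly in $\theta$, so $F_m(E)$ is invertible by Proposition~\ref{p:clusters}(b). Lemma~\ref{l:schur} now gives $\spec(M_N)\subset\cE\cup\cZ_N$. Finally, $0\in\cE$, and the $M_N$, extended by zero, converge strongly to $M$.
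\end{proof}

\section{Resonances and the main result}\label{s:gaps}
In this section we show that an interval of spectrum would contain a resonance, and that there are gaps arbitrarily close to every resonance.

\bigskip

\begin{definition}[Resonance]
A point of $\Omega\cap\RR$ is a \emph{resonance} if it is a pole of $\langle R_{m(w)}(z,\theta^w)b_w,b_w\rangle$ for some builder $w$ whose atoms carry pairwise different numbers of tags.
\end{definition}

\begin{lemma}[Spectrum produces resonances]\label{l:resonance}
Let $I\subset\spec(M)$ be a non-empty open interval whose closure misses $\cE$. Then $I$ contains a resonance.
\end{lemma}
\begin{proof}
By Proposition~\ref{p:countable}, the union of the $\cZ_m$ is dense in $I$, while each of them is nowhere dense. So for arbitrarily large $m$ there are $E\in\cZ_m\setminus\cZ_{m-1}$ in the middle third of $I$, a tuple $\theta\in\overline\Theta{}^m$ and a unit vector $\psi\in\cV_m$ with $F_m(E,\theta)\psi=0$.

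By \eqref{e:visible}, some leaf $i$ has $\langle\widetilde\Pi^{(i)}\psi,\psi\rangle\le1/m$. For any scalars $a_u$, the Cauchy--Schwarz inequality then gives
$$\Big\|\sum_ua_u\widetilde\Pi_u^{(i)}\psi\Big\|\le m^{-1/2}\max_u|a_u| .$$
For $j\ne i$ put $\theta_j'=\theta_j$, except that $\infty$ is replaced by a sufficiently large integer. By \eqref{e:types} we can achieve, \emph{for every value of} $\theta_i'$,
\begin{equation}\label{e:approx}
\|F_m(E,\theta')\psi\|\le c\,m^{-1/2},
\end{equation}
where $c$ depends only on $\dist(I,\cE)$. We take $m$ so large that $c\,m^{-1/2}<|I|/3$.

There are finitely many pairs of a tree $\ft\in\cV_m$ and a probe $u$ with $\widetilde\Pi_u^{(i)}\ft\ne0$. For each pair there is a builder which assembles $\ft$, beginning with the dummy as leaf $i$, and then runs $u$. We let it give type $\theta_j'$ and $j$ tags to the leaf $j\ne i$; type $*$ is obtained with $\ins{new}_\str$. By inserting letters $\ins{wait}_0$ at the beginning, we give all these builders the same length $\ell$. Set $\theta'_i=\ell$. Then $\theta^w=\theta'$ for each of them.

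The Cauchy transform $R_m(\cdot,\theta')$ is meromorphic on $\Omega$. By \eqref{e:approx} it has a pole $E_0$ with $|E_0-E|\le c\,m^{-1/2}$, so $E_0\in I$. Write $R_m(z,\theta')=\rho/(E_0-z)+O(1)$ with $0\ne\rho\ge0$. Since $\widetilde\Pi^{(i)}$ is invertible on $\cV_m$, we have $\rho\,\widetilde\Pi_u^{(i)}\ft\ne0$ for one of our pairs. The corresponding builder has $\langle\rho b_w,b_w\rangle>0$. So $E_0$ is a resonance.
\end{proof}

\begin{lemma}[Resonances produce gaps]\label{l:gap}
Every neighbourhood of a resonance contains a real number outside $\spec(M)$.
\end{lemma}
\begin{proof}
Let $E_0$ be a resonance with builder $w$, and fix $N\ge\max(m(w),N_w)$. We consider real $E<E_0$ close to $E_0$, and builders $v$ with $m(v)\le N$. By Proposition~\ref{p:builders}(c) and since $\gamma_w(E_0)\ne0$, there is $c>0$ with
$$H_w(E)\ge\frac{c}{E_0-E}\qquad\text{on }\cU_{>N}.$$
For each other $v$, we have $H_v(E)=\rho_v/(E_0-E)+O(1)$ with $\rho_v\ge0$, because $\operatorname{Im}R_{m(v)}(z)\ge0$ in the upper half-plane and $\gamma_v(E_0)$ is real. So each $H_v(E)$ is bounded below as $E\uparrow E_0$.

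It remains to control all $v$ at once. Proposition~\ref{p:builders}(b) gives
$$\|H_v(E)\|\le c'c_v^2\,\|R_{m(v)}(E,\theta^v)\| ,$$
with $c'$ depending only on $E_0$. Let $c''$ be the constant in \eqref{e:weak} for matrices of size at most $\max_{m\le N}|\fT_m|$. Choose $\varepsilon>0$ with $c'\varepsilon<c/2$ and $c''\varepsilon<1$. Then choose a finite set $\mathcal W\ni w$ of builders with $\sum_{v\notin\mathcal W}c_v<\varepsilon$.

Let $t>0$ be small. By \eqref{e:weak}, the set of $E\in(E_0-t,E_0)\setminus\cZ_N$ such that $\|R_{m(v)}(E,\theta^v)\|>1/(tc_v)$ for some $v\notin\mathcal W$ has measure at most $c''\varepsilon t<t$. As $\cZ_N$ is countable, we can pick $E\in(E_0-t,E_0)\setminus\cZ_N$ outside this set. Then
$$\sum_{v\notin\mathcal W}\|H_v(E)\|\le\frac{c'\varepsilon}{t}\le\frac{c}{2(E_0-E)} .$$
Consequently,
$$\sum_{m(v)\le N}H_v(E)\ge\frac{c}{2t}-O(1)\qquad\text{on }\cU_{>N},$$
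where the $O(1)$ is independent of $t$. The operator $F(E)$ stays bounded near $E_0$. So for small $t$ the compression of \eqref{e:effective} to $\cU_{>N}$ is at most $-1$, and hence invertible. By Proposition~\ref{p:countable} and Lemma~\ref{l:schur}, $M-E$ is invertible on $\cU\oplus\cL$. As $E\neq0$, it is invertible on $\ell^2(G)$.
\end{proof}

\begin{theorem}[Main result]\label{t:main}
The group $V_3$ has a finite symmetric generating set and positive symmetric rational weights on it for which the spectrum of the Markov operator is totally disconnected. This spectrum is the union of a Cantor set and a countable set.
\end{theorem}
\begin{proof}
Consider $M$ from \eqref{e:M}, and suppose that $\spec(M)$ contains an open interval. By Proposition~\ref{p:binomial} we may shrink the interval so that its closure misses $\cE$. Then Lemmas~\ref{l:resonance} and \ref{l:gap} contradict each other. So $\spec(M)$ is totally disconnected.

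By the Cantor--Bendixson theorem it remains to show that $\spec(M)$ is uncountable. We use the following theorem of P\'olya \cite{Pol}. If a function is holomorphic outside a compact subset of $\RR$ of logarithmic capacity less than one, and its Laurent series at infinity has integer coefficients, then it is rational. Scale $M$ to have integer coefficients. A countable compact set has capacity zero. So if $\spec(M)$ were countable, $\tau((z-M)^{-1})$ would be rational. As $\tau$ is faithful, $M$ would satisfy a polynomial equation. But the support of $M^k$ is the ball of radius $k$ in an infinite Cayley graph, so the powers of $M$ are linearly independent.
\end{proof}

\section{Spectra of unweighted Cayley graphs}\label{s:cayley}
In this section we remove the weights by passing to a direct product with a finite group. The argument applies to any group.

\bigskip

\begin{theorem}\label{t:cayley}
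For some $n\in\NN$, the group $\Gamma=V_3\times\Sym(n)\times\ZZ/3\ZZ$ has a finite symmetric generating set, not containing the identity, whose Cayley graph has totally disconnected spectrum. This spectrum is the union of a Cantor set and a countable set.
\end{theorem}
\begin{proof}
Normalize the operator \eqref{e:M} to be Markov. Its weights are rational and its support contains the identity. So we can write $M=\frac1n\sum_{j=1}^nh_j$, with repetitions, where $h_j\in V_3$, $h_1=1$ and $n\ge3$. Put
$$\Xi=\{(h_{\pi(1)},\pi,1):\pi\in\Sym(n)\}\subset\Gamma .$$
The last coordinate shows that $\Xi$ and $\Xi^{-1}$ are disjoint and do not contain the identity. The group generated by $\Xi$ contains $\ZZ/3\ZZ$ and the stabilizer $H$ of $1$ in $\Sym(n)$. It contains the conjugates of $H$, hence $\Sym(n)$, and hence all $h_j$. So $\Xi\cup\Xi^{-1}$ generates $\Gamma$. The Markov operator of its Cayley graph is $(X+X^*)/2$, where $X$ is the average of $\Xi$.

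Decompose $\ell^2(\Gamma)$ according to the irreducible representations of $\Sym(n)\times\ZZ/3\ZZ$, and let $\zeta$ be the value of the generator of $\ZZ/3\ZZ$. As $X$ is invariant under right multiplication by $H$, it vanishes unless the representation of $\Sym(n)$ is the trivial or the standard one. In the trivial representation $X=\zeta M$, and we obtain a multiple of $\spec(M)$.

The standard representation is spanned by unit vectors $v_1,\dots,v_n$ which are permuted by $\Sym(n)$ and satisfy $\langle v_i,v_j\rangle=-1/(n-1)$ for $i\neq j$. Here $X=\zeta W_1W_0^*$, with $W_0\xi=\xi\otimes v_1$ and $W_1\xi=\frac1n\sum_jh_j\xi\otimes v_j$. A direct computation, using $M=M^*$, gives
$$W_0^*W_0=1,\qquad W_0^*W_1=\frac{1-M}{n-1}=:a(M),\qquad W_1^*W_1=\frac{1-M^2}{n-1}=:c(M).$$
Away from zero, $X+X^*$ therefore has the same spectrum as
$$\begin{pmatrix}0&\bar\zeta\\ \zeta&0\end{pmatrix}\begin{pmatrix}1&a(M)\\ a(M)&c(M)\end{pmatrix}.$$
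This spectrum consists of the numbers
$$(\operatorname{Re}\zeta)\,a(x)\pm\sqrt{c(x)-(\operatorname{Im}\zeta)^2a(x)^2},\qquad x\in\spec(M).$$
These functions are algebraic, so off a finite set they are locally constant or local diffeomorphisms. They thus map the compact nowhere dense set $\spec(M)$ to nowhere dense sets. The spectrum of the Cayley graph is contained in the union of $\{0\}$ and finitely many such images, and so it is totally disconnected. It is uncountable by the argument used for Theorem~\ref{t:main}.
\end{proof}

\begin{Remark}[The countable part]
Lemma~\ref{l:gap} acts on the clusters of size greater than $N$. It does not remove the points of $\cZ_N$, and nothing in our construction prevents them from being isolated in the spectrum. We do not know whether there is a Cayley graph with totally disconnected spectrum and no isolated points. This is what remains of the question in \cite{GNP,GSa}.
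\end{Remark}

\begin{thebibliography}{99}

\bibitem{Aus} T.~Austin, \emph{Rational group ring elements with kernels having irrational dimension}, Proc. Lond. Math. Soc. \textbf{107} (2013), 1424--1448.

\bibitem{BG} L.~Bartholdi, R.~Grigorchuk, \emph{On the spectrum of Hecke type operators related to some fractal groups}, Proc. Steklov Inst. Math. \textbf{231} (2000), 1--41.

\bibitem{BDGL} E.~Bedford, N.-B.~Dang, R.~Grigorchuk, M.~Lyubich, \emph{Spectrum of the basilica group and the associated real and complex 2D dynamics}, arXiv:2610.31961.

\bibitem{Ben} C.~H.~Bennett, \emph{Logical reversibility of computation}, IBM J. Res. Develop. \textbf{17} (1973), 525--532.

\bibitem{DS} W.~Dicks, T.~Schick, \emph{The spectral measure of certain elements of the complex group ring of a wreath product}, Geom. Dedicata \textbf{93} (2002), 121--137.

\bibitem{DG} A.~Dudko, R.~Grigorchuk, \emph{On the question ``Can one hear the shape of a group?'' and a Hulanicki type theorem for graphs}, Israel J. Math. \textbf{237} (2020), 53--74.

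\bibitem{Fey} R.~P.~Feynman, \emph{Quantum mechanical computers}, Found. Phys. \textbf{16} (1986), 507--531.

\bibitem{Gra} {\L}.~Grabowski, \emph{On Turing dynamical systems and the Atiyah problem}, Invent. Math. \textbf{198} (2014), 27--69.

\bibitem{GLN} R.~Grigorchuk, D.~Lenz, T.~Nagnibeda, \emph{Spectra of Schreier graphs of Grigorchuk's group and Schroedinger operators with aperiodic order}, Math. Ann. \textbf{370} (2018), 1607--1637.

\bibitem{GLNS} R.~Grigorchuk, D.~Lenz, T.~Nagnibeda, D.~Sell, \emph{Subshifts with leading sequences, uniformity of cocycles and spectra of Schreier graphs}, arXiv:1906.01898.

\bibitem{GNP} R.~Grigorchuk, T.~Nagnibeda, A.~P\'erez, \emph{On spectra and spectral measures of Schreier and Cayley graphs}, arXiv:2007.03309.

\bibitem{GSa} R.~Grigorchuk, S.~Samarakoon, \emph{Integrable and chaotic systems associated with fractal groups}, arXiv:2012.11724.

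\bibitem{GSi} R.~Grigorchuk, B.~Simanek, \emph{Spectra of Cayley graphs of the lamplighter group and random Schr\"odinger operators}, Trans. Amer. Math. Soc. \textbf{374} (2021), 2421--2445.

\bibitem{GZ} R.~Grigorchuk, A.~\.Zuk, \emph{The lamplighter group as a group generated by a 2-state automaton, and its spectrum}, Geom. Dedicata \textbf{87} (2001), 209--244.

\bibitem{Hig} G.~Higman, \emph{Finitely presented infinite simple groups}, Notes on Pure Mathematics 8, Australian National University, Canberra, 1974.

\bibitem{Kes} H.~Kesten, \emph{Full Banach mean values on countable groups}, Math. Scand. \textbf{7} (1959), 146--156.

\bibitem{Kuh} G.~Kuhn, \emph{Anisotropic random walks on free products of cyclic groups, irreducible representations and idempotents of $C^*_{\mathrm{reg}}(G)$}, Nagoya Math. J. \textbf{128} (1992), 95--120.

\bibitem{LB} A.~Le Boudec, \emph{Simple groups and irreducible lattices in wreath products}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 1502--1513.

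\bibitem{LNW} F.~Lehner, M.~Neuhauser, W.~Woess, \emph{On the spectrum of lamplighter groups and percolation clusters}, Math. Ann. \textbf{342} (2008), 69--89.

\bibitem{Loo} L.~H.~Loomis, \emph{A note on the Hilbert transform}, Bull. Amer. Math. Soc. \textbf{52} (1946), 1082--1086.

\bibitem{Pol} G.~P\'olya, \emph{\"Uber gewisse notwendige Determinantenkriterien f\"ur die Fortsetzbarkeit einer Potenzreihe}, Math. Ann. \textbf{99} (1928), 687--706.

\bibitem{SA} J.~H.~Schenker, M.~Aizenman, \emph{The creation of spectral gaps by graph decoration}, Lett. Math. Phys. \textbf{53} (2000), 253--262.

\end{thebibliography}

\end{document}
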